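\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{(\mathcal{C})}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fac}[1]{\operatorname{D}_{\XX}(#1)}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}
\title{Finite quotients of groups of I-type by counting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chouraqui and Godelle proved that a monoid of $I$-type can be recovered from a
finite group of signed permutations, as a spherical Artin--Tits monoid is
recovered from its Coxeter group. We give a short proof of their theorem from
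the definitions. It rests on a parity count of letters in positive words and
uses no Garside theory.
\end{abstract}
\maketitle

\section*{Introduction}
The positive braid monoid is determined by the symmetric group: it has one
generator for each permutation, and one relation for each product of two
permutations whose lengths add. Spherical Artin--Tits monoids and dual braid
monoids arise from finite Coxeter groups in a similar way. All of them are
Garside monoids~\cite{DePa}, and Bessis~\cite{bessis} asked which Garside
monoids come from a finite group by such a construction. The finite group is
then called a \emph{generating generated group} (see
Section~\ref{sec_background} for the definitions). A natural test case is given
by the monoids of $I$-type. These are the monoids attached to the finite
non-degenerate symmetric solutions of the Yang--Baxter
equation~\cite{ESS,GV,JO}, and they are Garside monoids by a theorem of
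Chouraqui~\cite{chou}. For them, Chouraqui and Godelle answered the question as
follows.

\begin{thm*}[\cite{CG}; see Propositions~\ref{prop_iso}, \ref{prop_cns}
and~\ref{prop_kernel}]
Let $(X,S)$ be a non-degenerate symmetric set-theoretical solution of the
Yang--Baxter equation, with $X$ of finite cardinality~$n$. Let $G(X,S)$ and
$M(X,S)$ be its structure group and its structure monoid.
\begin{enumerate}
\item The group $G(X,S)$ has a finite quotient $W(X,S)$ which is a generating
generated group for $M(X,S)$.
\item If Property~$\CC$ holds, then $W(X,S)$ is a generating generated section
for $M(X,S)$, its order is $2^n$, and in the exact sequence
\[1\to N(X,S)\to G(X,S)\to W(X,S)\to 1\]
the group $N(X,S)$ is free Abelian of rank~$n$.
\end{enumerate}
\end{thm*}

The proof in~\cite{CG} starts from the Garside structure. It uses the
description of the simple elements as least common multiples, several case
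analyses on frozen words, and the presentation of a Garside monoid by its simple
elements. Dehornoy~\cite{deh1,deh2} then gave a more conceptual proof. He
obtains for every solution a section of order $d^n$, for a suitable integer~$d$
called the class; this is in general not the group of~\cite{CG}. His argument
combines the $I$-structure, Rump's theory of cycle sets~\cite{rump} and the
Garside structure, the last of which serves to pass from the monoid to the
group. Feingesicht~\cite{fein} gave a brief treatment of the same quotient by
monomial matrices and braces. It takes as input the bijectivity of the cocycle
$G(X,S)\to\mathbb{Z}^n$ of~\cite[Prop.~2.5]{ESS}.

Each of these proofs needs a structure theory for the infinite group $G(X,S)$.
Our purpose is to show that one can do without it. We use neither cancellativity
nor least common multiples, neither the embedding of $M(X,S)$ in $G(X,S)$ nor the
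bijectivity of the cocycle on $G(X,S)$, and no cycle sets or braces. Their place
is taken by Lemma~\ref{lem_key}, a parity count of three lines. This one lemma
gives the lengths in the finite group, the factors of the balanced element and
the presentation of the monoid, and it identifies the kernel. The group we obtain
is exactly that of~\cite{CG}.

The tools are not new, but we prove all that we use. The coding of words in
Lemma~\ref{lem_code} is due to Etingof, Schedler and
Soloviev~\cite[Prop.~1.7]{ESS}. It is a form of the $I$-structure of the
monoid~\cite{GV}, and is called the guitar map in~\cite{LV}. The
representation~\eqref{eq_rep} is a matrix form of~\cite[Prop.~2.3]{ESS}; it
appears in~\cite{CG} for $q=-1$ and in~\cite{deh2} with a parameter. Minus signs
are already used in~\cite{CG} to bound lengths, exponents are read modulo the
class in~\cite{deh1,fein}, and the cardinality argument that ends the proof of
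Proposition~\ref{prop_balanced} is taken from~\cite{deh1}. Our model for
Lemma~\ref{lem_key} is the classical count of the reflections attached to a word
in a Coxeter group~\cite[Ch.~IV, \S1]{bourbaki}.

Section~\ref{sec_background} contains the definitions. In
Section~\ref{sec_rep} we construct $W(X,S)$ and prove the first part of the
theorem. Section~\ref{sec_section} deals with Property~$\CC$ and the second part.

\section{Background}\label{sec_background}

\subsection{Set-theoretical solutions}
Throughout, $X$ is a set of finite cardinality $n\geq1$ and
$S:X\times X\to X\times X$ is a map, written $S(x,y)=(g_x(y),f_y(x))$. We assume
that $(X,S)$ is \emph{non-degenerate}, meaning that all $f_x$ and $g_x$ are
bijective, and \emph{symmetric}, meaning that $S\circ S=\Id$ and that
$S^{12}S^{23}S^{12}=S^{23}S^{12}S^{23}$ on~$X^3$. The \emph{structure group}
$G=G(X,S)$ and the \emph{structure monoid} $M=M(X,S)$ are the group and the monoid
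with presentation
\[\langle\, X\mid xy=x'y'\ \text{ whenever }\ S(x,y)=(x',y')\neq(x,y)\,\rangle.\]

A \emph{word} always means an element of the free monoid~$X^*$. We write $|u|$
for the length of a word~$u$, and $u\equiv v$ when $u$ and $v$ represent the same
element of~$M$; they then also represent the same element of~$G$. For
$u=x_1\cdots x_k$ we put $f_u=f_{x_k}\circ\cdots\circ f_{x_1}$, so that
$f_{uv}=f_v\circ f_u$. If $S(x,y)=(x',y')$, then
\begin{equation}\label{eq_basic}
f_y(x)=y',\qquad f_{y'}(x')=y,\qquad f_{xy}=f_{x'y'}.
\end{equation}
The first equality is the definition of $f_y$, and the second comes from
$S(x',y')=(x,y)$. For the third, apply both sides of the braid relation to
$(z,x,y)$ and compare the last coordinates.

\begin{defn}
A word $xy$ of length two is \emph{frozen} if $S(x,y)=(x,y)$. The solution has
\emph{Property~$\CC$} if $g_x\circ g_y=f_y\circ f_x=\Id$ for every frozen
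word~$xy$.
\end{defn}

\subsection{Generated groups}
We use the terminology of~\cite{bessis,CG}. Let $W$ be a finite group with a
generating set~$\XX$. Since $W$ is finite, each $w\in W$ is a product of elements
of~$\XX$; let $\ell(w)$ be the least number of terms in such a product. If $w=ab$
and $\ell(w)=\ell(a)+\ell(b)$, then $a$ is a \emph{left factor} and $b$ is a
\emph{right factor} of~$w$. The element $w$ is \emph{balanced} if its left factors
and its right factors form the same set, which is then denoted by~$\Fac{w}$. In
that case $M_{w,\XX}$ is the monoid with generators $\ul{a}$, for $a\in\Fac{w}$,
and relations
\[\ul{a}\;\ul{b}=\ul{ab}\qquad\text{whenever }a,b,ab\in\Fac{w}\text{ and }
\ell(ab)=\ell(a)+\ell(b).\]
As usual, $\ul{1}$ is identified with the identity element.

\begin{defn}
The pair $(W,\XX)$ is a \emph{generating generated group} for $M$ if there is a
balanced element $w$ such that $\Fac{w}$ generates $W$ and $M\cong M_{w,\XX}$. It
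is a \emph{generating generated section} for $M$ if moreover $\Fac{w}=W$.
\end{defn}

\section{A representation of $G(X,S)$ by signed permutations}\label{sec_rep}
We first recode words so that the defining relations become exchanges of adjacent
letters. We then define $W(X,S)$ and recover $M$ from it.

\subsection{The code of a word}
The \emph{code} of $u=x_1\cdots x_k$ is the word $J(u)=t_1\cdots t_k$, where
$t_i=f_{x_{i+1}\cdots x_k}(x_i)$; in particular $t_k=x_k$. If permutations of $X$
act on words letter by letter, the definition gives
\begin{equation}\label{eq_code}
J(uv)=f_v(J(u))\,J(v).
\end{equation}
For $t\in X$, let $c_u(t)$ be the number of occurrences of $t$ in $J(u)$.

\begin{lem}\label{lem_code}
\begin{enumerate}
\item The map $J$ is a length-preserving bijection of $X^*$.
\item Applying $S$ in positions $i,i+1$ of $u$ amounts to exchanging the letters
in positions $i,i+1$ of $J(u)$.
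\item One has $u\equiv v$ if and only if $c_u=c_v$.
\item The frozen words are the $n$ words $\theta_t=J^{-1}(tt)=f_t^{-1}(t)\,t$, for
$t\in X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The maps $f_x$ are bijective, so any word $t_1\cdots t_k$ determines
$x_k,x_{k-1},\dots,x_1$ one after the other.

(2) Let $S(x,y)=(x',y')$ and let $a,b$ be words. By~\eqref{eq_basic}
and~\eqref{eq_code},
\begin{align*}
J(a\,xy\,b)&=f_b\bigl(f_{xy}(J(a))\;y'y\bigr)\,J(b),\\
J(a\,x'y'\,b)&=f_b\bigl(f_{xy}(J(a))\;yy'\bigr)\,J(b).
\end{align*}

(3) By (1) and (2), $u\equiv v$ if and only if $J(v)$ is obtained from $J(u)$ by
exchanges of adjacent letters, that is, if and only if it is a rearrangement
of~$J(u)$.

(4) By (1) and (2), $xy$ is frozen if and only if exchanging the two letters of
$J(xy)$ leaves it unchanged.
\end{proof}

\subsection{The group $W(X,S)$ and the simple words}
Let $V$ be the complex vector space with basis $X$, and let $q$ be a non-zero
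scalar. For a word $u$, define $\psi^{(q)}_u\in GL(V)$ by
\begin{equation}\label{eq_rep}
\psi^{(q)}_u(t)=q^{c_u(t)}\,f_u^{-1}(t)\qquad(t\in X).
\end{equation}
By~\eqref{eq_code} we have $c_{uv}(t)=c_u(f_v^{-1}(t))+c_v(t)$, whence
$\psi^{(q)}_{uv}=\psi^{(q)}_u\psi^{(q)}_v$. The two sides of a defining relation
have the same image, by~\eqref{eq_basic} and Lemma~\ref{lem_code}(3). So
$\psi^{(q)}$ induces a representation of~$G$. We put
\[\psi=\psi^{(-1)},\qquad W=W(X,S)=\psi(G),\qquad \XX=\{\psi_x\mid x\in X\}.\]
The group $W$ consists of signed permutations of~$X$. Hence it is finite, and each
of its elements is $\psi_u$ for some word~$u$.

Call a word \emph{simple} if its code has no repeated letter, and put
\[D=\{\psi_u\mid u\text{ is simple}\}.\]
Letters are simple, and so are the non-frozen words of length two.
By~\eqref{eq_code}, prefixes and suffixes of simple words are simple.

\begin{lem}\label{lem_key}
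Let $u$ be a simple word, and let $v$ be any word with $\psi_v=\psi_u$ and
$|v|\leq|u|$. Then $v\equiv u$.
\end{lem}
\begin{proof}
The signs in~\eqref{eq_rep} show that $c_v(t)$ and $c_u(t)$ have the same parity
for every~$t$. Since $c_u(t)$ is $0$ or $1$, we get $c_v(t)\geq c_u(t)$. But
$\sum_t c_v(t)=|v|\leq|u|=\sum_t c_u(t)$. So $c_v=c_u$, and $v\equiv u$ by
Lemma~\ref{lem_code}(3).
\end{proof}

Equivalent words have the same length, so the lemma gives
\begin{equation}\label{eq_length}
\ell(\psi_u)=|u|\qquad\text{for every simple word }u.
\end{equation}
It also shows that two simple words have the same image exactly when their codes
contain the same letters. As $J$ is bijective, every subset of $X$ occurs as such
a set of letters. Thus
\begin{equation}\label{eq_card}
\#D=2^n.
\end{equation}

\subsection{Recovering the monoid}
Fix a word $\delta$ whose code contains each letter of $X$ exactly once, and put
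$w_0=\psi_\delta$.

\begin{prop}\label{prop_balanced}
The element $w_0$ is balanced, and $\Fac{w_0}=D$.
\end{prop}
\begin{proof}
Let $L$ and $R$ be the sets of left and right factors of~$w_0$. Suppose $w_0=ab$
with $\ell(a)+\ell(b)=\ell(w_0)$, and write $a=\psi_u$ and $b=\psi_v$ with words
$u,v$ of minimal length. Lemma~\ref{lem_key} gives $uv\equiv\delta$. So $uv$ is
simple, and so are $u$ and~$v$. Thus $L\subseteq D$ and $R\subseteq D$.

Now let $v$ be simple, and write the letters missing from $J(v)$ on its left.
By~\eqref{eq_code} and the bijectivity of $J$, the result is $J(uv)$ for some
word~$u$. Then $uv\equiv\delta$ and $u$ is simple, so $\psi_v\in R$
by~\eqref{eq_length}. Hence $R=D$. Finally, $b\mapsto w_0b^{-1}$ maps the finite
set $R=D$ injectively into $L\subseteq D$, so $L=D$.
\end{proof}

\begin{prop}\label{prop_iso}
The map $x\mapsto\ul{\psi_x}$ induces an isomorphism $M\to M_{w_0,\XX}$, and
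$(W,\XX)$ is a generating generated group for~$M$.
\end{prop}
\begin{proof}
Let $\alpha:X^*\to M_{w_0,\XX}$ be the morphism with $\alpha(x)=\ul{\psi_x}$.
Prefixes of simple words are simple, so \eqref{eq_length} and an induction on
$|u|$ give $\alpha(u)=\ul{\psi_u}$ for every simple word~$u$. The two sides of a
defining relation of $M$ are not frozen, hence are simple, and they have the same
image under~$\psi$. So $\alpha$ induces a morphism $M\to M_{w_0,\XX}$.

In the other direction, for $u$ simple, send $\ul{\psi_u}$ to the element of $M$
represented by~$u$. By Lemma~\ref{lem_key} this does not depend on the choice
of~$u$. By~\eqref{eq_length}, a defining relation of $M_{w_0,\XX}$ has the form
$\ul{\psi_v}\;\ul{\psi_{v'}}=\ul{\psi_u}$, where $v,v',u$ are simple,
$\psi_{vv'}=\psi_u$ and $|vv'|=|u|$. Lemma~\ref{lem_key} gives $vv'\equiv u$, so
we get a morphism $M_{w_0,\XX}\to M$.

The two morphisms are mutually inverse on the generators, hence everywhere.
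Lastly, $D$ contains $\XX$, so it generates~$W$.
\end{proof}

This proves the first part of the theorem.

\begin{rem}
The completion of codes used for Proposition~\ref{prop_balanced} shows that $v$
right divides $u$ in $M$ if and only if $c_v\leq c_u$. So $\delta$ represents the
least common left multiple of $X$, which is the Garside element
$\Delta$~\cite{chou}, and $w_0$ is the element $\psi_\Delta$ used in~\cite{CG}.
\end{rem}

\section{Property~$\CC$ and generating generated sections}\label{sec_section}
We now determine when $D$ is the whole of~$W$, and compute the kernel
$N(X,S)$ of $\psi:G\to W$ in that case.

\subsection{A criterion for $D=W$}
The theorem only needs the implications (a)$\Rightarrow$(b)$\Rightarrow$(c)
below. We include the converses, which are also proved in~\cite{CG}.

\begin{prop}\label{prop_cns}
The following are equivalent:
\begin{enumerate}
\item[(a)] Property~$\CC$ holds;
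\item[(b)] $f_{\theta_t}=\Id$ for every $t\in X$;
\item[(c)] $D=W$.
\end{enumerate}
When they hold, $(W,\XX)$ is a generating generated section for $M$, and $W$ has
order~$2^n$.
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b) holds because $f_{xy}=f_y\circ f_x$.

(b)$\Rightarrow$(c). By~\eqref{eq_rep} and~\eqref{eq_code} we have
\begin{equation}\label{eq_theta}
\psi_{\theta_t}=\Id\qquad\text{and}\qquad J(u\theta_t)=J(u)\,tt
\quad\text{for every word }u.
\end{equation}
The code of any word $v$ can be rearranged into
$J(u)\,t_1t_1\cdots t_mt_m$ with $u$ simple. Therefore
\begin{equation}\label{eq_normal}
v\equiv u\,\theta_{t_1}\cdots\theta_{t_m},
\end{equation}
and $\psi_v=\psi_u$ belongs to~$D$.

(c)$\Rightarrow$(b). Write $\psi_{\theta_t}=\psi_u$ with $u$ simple. No minus sign
occurs in $\psi_{\theta_t}$, so $u$ is empty. Hence $\psi_{\theta_t}=\Id$ and
$f_{\theta_t}=\Id$.

(b)$\Rightarrow$(a). Let $\theta_t=xy$, let $z\in X$, and put $s=f_z(t)$. Applying
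$S^{23}$ and then $S^{12}$ to $xyz$ gives a word that begins with $g_x(g_y(z))$.
Meanwhile the code changes from $ssz$ to $zss$, which is $J(z\theta_s)$
by~\eqref{eq_theta}. So this word is $z\theta_s$, and $g_x(g_y(z))=z$.

The last assertion follows from (c), Propositions~\ref{prop_balanced}
and~\ref{prop_iso}, and~\eqref{eq_card}.
\end{proof}

\subsection{The kernel and a presentation of $W(X,S)$}

\begin{prop}\label{prop_kernel}
If Property~$\CC$ holds, then $N(X,S)$ is free Abelian of rank $n$, with basis
$(\theta_t)_{t\in X}$.
\end{prop}
\begin{proof}
Let $F$ be the subgroup of $G$ generated by the~$\theta_t$. It lies in $N(X,S)$
by~\eqref{eq_theta}. For any word $u$ we have $J(\theta_tu)=ss\,J(u)$ with
$s=f_u(t)$, and comparison with~\eqref{eq_theta} gives
\[\theta_t\,u\equiv u\,\theta_{f_u(t)}.\]
Taking for $u$ a letter, we see that conjugation by a generator of $G$ permutes
the~$\theta_t$, so $F$ is normal. Taking for $u$ a frozen word, we see that $F$ is
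Abelian. In the representation $\psi^{(2)}$, the element $\theta_t$ multiplies the
basis vector $t$ by $4$ and fixes the others. So $\prod_t\theta_t^{m_t}=1$ forces
$m_t=0$ for all~$t$, and the $\theta_t$ form a basis of~$F$.

It remains to show that $N(X,S)\subseteq F$. Since $\theta_t=f_t^{-1}(t)\,t$, the
inverse of the letter $t$ is equal modulo $F$ to the letter $f_t^{-1}(t)$. So each
coset of $F$ is represented by a word, and by~\eqref{eq_normal} it is represented
by a simple word~$u$. If the coset lies in $N(X,S)$, then $\psi_u=\Id$, and $u$ is
empty by~\eqref{eq_length}. Hence $N(X,S)=F$.
\end{proof}

This completes the proof of the theorem. We also recover the presentation given
in~\cite{CG}.

\begin{cor}
If Property~$\CC$ holds, a presentation of $W(X,S)$ is obtained by adding to that
of $G(X,S)$ the $n$ relations $xy=1$, where $xy$ is frozen.
\end{cor}

\begin{ex}
Let $X=\{a,b\}$ and let all $f_x$ and $g_x$ exchange $a$ and $b$, so that
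$M=\langle a,b\mid a^2=b^2\rangle$ and Property~$\CC$ holds. The codes of $aa$,
$bb$, $ab$, $ba$ are $ba$, $ab$, $bb$, $aa$. The maps $\psi_a$ and $\psi_b$ are
opposite quarter turns. So $W$ is cyclic of order~$4$, $w_0=-\Id$, and $N(X,S)$
has basis $ab,ba$.
\end{ex}

\begin{rem}
The modulus $2$ can be replaced by any integer $d\geq2$. Take for $\psi$ the
representation $\psi^{(q)}$ with $q$ a primitive $d$-th root of unity, call $u$
simple when $c_u\leq d-1$, choose $\delta$ with $c_\delta=d-1$, and put
$\theta_t=J^{-1}(t^d)$. With residues modulo $d$ instead of parities,
Lemma~\ref{lem_key} and Propositions~\ref{prop_balanced} and~\ref{prop_iso} keep
their proofs, and $\#D=d^n$. If all $f_{\theta_t}$ are trivial, which is the mirror
image of Dehornoy's condition of being of class~$d$, then $D=W$ and the $\theta_t$
form a basis of the kernel, as above. Here one groups letters $d$ at a time
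in~\eqref{eq_normal}, and $t^{-1}$ is equal modulo $F$ to the prefix of $\theta_t$
of length $d-1$. This gives sections of order $d^n$ as in~\cite{deh1,deh2}.
\end{rem}

\end{document}
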